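\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}

\title[Superposition in several variables]{Nested superposition principle in several variables and the curvature cost of particles in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The superposition principle represents a curve of probability measures, or of laws of random measures, by moving particles. For measures that depend on $m\ge2$ variables it is known to fail. We find the principle that replaces it. A joint law of positions and gradients with finite $p$-moment is a limit of $N$-particle fields if and only if the current formed by its minors is closed up to order $\lfloor p\rfloor$; the continuity equation is the condition of order one. With this result we
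\begin{itemize}
\item prove a nested superposition principle for maps into $\PP_p(\PP_p(\R^d))$;
\item compute the $\Gamma$-limit, as $N\to\infty$, of Almgren's Dirichlet energy of $N$-valued maps. It is not the Wasserstein Dirichlet energy: there is an additional term, the least mass needed to fill the curvature of the velocity field;
\item show that, for $d\geq2$, some compact subsets of $\PP_2(\R^d)$ have no uniformly Lipschitz discretization by particles.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve of probability measures that solves the continuity equation
\[
\partial_t\mu_t+\dv(v_t\mu_t)=0
\]
with an integrable velocity is carried by integral curves of $v$. This is Ambrosio's superposition principle \cite{Amb04}, \cite[Theorem 8.2.1]{AGS}, whose metric form is due to Lisini \cite{Lis07}. Pinzi and Savar\'e \cite{PS25} extended both results to curves of laws of random measures, taking a random system of $N$ particles as their model; see also \cite{Pin25}. In all these theorems the continuity equation is the only obstruction, and the passage from measures to particles costs no energy.

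They are, however, theorems about one independent variable. Brenier \cite{Bre03} proposed to study maps $x\mapsto\mu_x$ from a domain $\Omega\subset\R^m$ to $\PP_2(\R^d)$ by means of one continuity equation for each variable,
\begin{equation}\label{eq:CE}
\partial_{x_i}\mu+\dv_y(v_i\,\mu)=0,\qquad i=1,\dots,m,
\end{equation}
where $\mu=dx\otimes\mu_x$, and of the \emph{Wasserstein Dirichlet energy}
\[
\DD(\mu):=\min\Big\{\int|v|^2\,d\mu\ :\ v=(v_1,\dots,v_m)\text{ solves \eqref{eq:CE}}\Big\}.
\]
Lavenant \cite{Lav19,Lav24} developed this theory and showed that, for $m\ge2$, such a map is in general not a superposition of Sobolev maps $\Omega\to\R^d$. A basic obstruction is the uniform measure on the two square roots of $x\in\mathbb C$. This is still a system of two particles, which merely cannot be labelled globally. It leaves open the more fundamental question: \emph{which measure-valued maps are limits of particle systems, and at what cost?} We answer it for every $m$ and $d$, both for measures and for random measures.

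\medskip\noindent\textbf{Fields of $N$ particles.}
Throughout, $\Omega\subset\R^m$ is bounded, open and convex, with $|\Omega|=1$. We write $\MM:=\R^{d\times m}$, and $\PP^N(\R^d)$ for the set of measures $\frac1N\sum_{j=1}^N\delta_{y_j}$. An \emph{$N$-particle field} is a map $u\in W^{1,p}(\Omega;\PP^N(\R^d))$, that is, an $N$-valued Sobolev map in the sense of Almgren \cite{Alm00,DS11}. Its \emph{kinetic measure} records the positions and the gradients of the particles:
\[
\eta_u:=\int_\Omega\frac1N\sum_{j=1}^N\delta_{(x,\,u_j(x),\,Du_j(x))}\,dx\in\PP_p(\overline\Omega\times\R^d\times\MM).
\]
For $A\in\MM$ with columns $A_1,\dots,A_m$, let $\vec A:=(e_1,A_1)\wedge\dots\wedge(e_m,A_m)$ be the $m$-vector of the graph of $A$. Up to sign, its coordinates are the minors of $A$.

\begin{df}\label{df:closed}
Let $p\in[1,\infty)$. A finite measure $\eta$ on $\Omega\times\R^d\times\MM$ with finite $p$-moment is \emph{$p$-closed} if
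\begin{equation}\label{eq:closed}
\int\langle d\omega(x,y),\vec A\,\rangle\,d\eta(x,y,A)=0
\end{equation}
for every smooth, compactly supported $(m-1)$-form $\omega$ on $\Omega\times\R^d$ whose monomials contain at most $\lfloor p\rfloor-1$ factors $dy^a$.
\end{df}

Set $\Lambda(A)^{ab}_{ij}:=A^a_iA^b_j-A^a_jA^b_i$. The forms with no factor $dy^a$ and those with one such factor give, respectively,
\begin{gather}
\int\big(\partial_{x_i}\phi+A_i\cdot\nabla_y\phi\big)\,d\eta=0,\label{eq:first}\\
\int\Big(A^a_j\,\partial_{x_i}\phi-A^a_i\,\partial_{x_j}\phi-\sum_b\Lambda(A)^{ab}_{ij}\,\partial_{y_b}\phi\Big)\,d\eta=0\label{eq:second}
\end{gather}
for all $\phi\in C_c^\infty(\Omega\times\R^d)$. Equation \eqref{eq:first} is \eqref{eq:CE} for the mean velocity. It is the only condition when $m=1$ or $p<2$.

\medskip\noindent\textbf{Superposition principles.}
The first result says that there are no other obstructions.

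\begin{theorem}[Superposition principle in several variables]\label{thm:main}
Let $p\in[1,\infty)$, and let $\eta\in\PP_p(\overline\Omega\times\R^d\times\MM)$ have first marginal $dx$. The following are equivalent:
\begin{enumerate}
\item $\eta$ is $p$-closed;
\item there are $N$-particle fields $u_N$, $N\in\N$, such that $W_p(\eta_{u_N},\eta)\to0$;
\item the same holds with continuous, piecewise affine fields $u_N$.
\end{enumerate}
\end{theorem}

The principle has a nested form. A \emph{nested $(N,n)$-field} consists of $N$ clouds of $n$ particles. It is a continuous map $U:\Omega\to\PP_p(\PP_p(\R^d))$ which, on each cell of a finite polyhedral decomposition of $\Omega$, has the form
\[
U(x)=\frac1N\sum_{i=1}^N\delta_{\frac1n\sum_{j=1}^n\delta_{u_{ij}(x)}}\qquad\text{with }u_{ij}\text{ affine}.
\]
Its kinetic law is
\[
H_U:=\int_\Omega\frac1N\sum_{i=1}^N\delta_{(x,\theta_i(x))}\,dx,\qquad \theta_i(x):=\frac1n\sum_{j=1}^n\delta_{(u_{ij}(x),Du_{ij}(x))}.
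\]
For a law $H$ on $\overline\Omega\times\PP_p(\R^d\times\MM)$ we put $H^{(k)}:=\int\delta_x\otimes\theta^{\otimes k}\,dH(x,\theta)$. This is a measure on $\overline\Omega\times\R^{dk}\times\R^{dk\times m}$.

\begin{theorem}[Nested superposition principle in several variables]\label{thm:nested}
Let $p\in[1,\infty)$, and let $H\in\PP_p(\overline\Omega\times\PP_p(\R^d\times\MM))$ have first marginal $dx$. There are nested $(N,n)$-fields $U_{N,n}$ with $H_{U_{N,n}}\to H$ in the Wasserstein on Wasserstein distance as $N,n\to\infty$ if and only if $H^{(k)}$ is $p$-closed for every $k\in\N$.
\end{theorem}

When $m=1$ or $p<2$, this hierarchy reduces to the continuity equation for random measures of \cite{PS25}, one for each variable (Corollary \ref{cor:CERM}).

\medskip\noindent\textbf{Links with the Wasserstein geometry.}
Almgren's Dirichlet energy, normalized by the number of particles, is
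\[
\DD_N(u):=\int_\Omega\frac1N\sum_{j=1}^N|Du_j|^2\,dx\qquad\text{for }u\in W^{1,2}(\Omega;\PP^N(\R^d)),
\]
and $\DD_N:=+\infty$ elsewhere. It agrees with $\DD$ on $N$-particle fields, so one might expect $\DD_N$ to converge to $\DD$. This is false.

For a solution $v\in L^2(\mu;\MM)$ of \eqref{eq:CE}, define the \emph{curvature} of $v$ as the distribution
\begin{equation}\label{eq:K}
K(v)^a_{ij}:=\partial_{x_i}(v^a_j\mu)-\partial_{x_j}(v^a_i\mu)-\sum_b\partial_{y_b}\big(\Lambda(v)^{ab}_{ij}\,\mu\big).
\end{equation}
For smooth data, $K(v)_{ij}=\big(\partial_{x_i}v_j-\partial_{x_j}v_i+[v_i,v_j]\big)\mu$. Let $\mathbb V:=\Lambda^2\R^m\otimes\Lambda^2\R^d$, and let $\|\cdot\|$ be the Minkowski gauge of the convex hull of $\{\Lambda(B):|B|\le1\}\subset\mathbb V$, where $|B|$ is the Frobenius norm. For a finite $\mathbb V$-valued measure $\Theta$ on $\Omega\times\R^d$, let $\|\Theta\|$ be its variation with respect to this gauge, and put $(\dv_y\Theta)^a_{ij}:=\sum_b\partial_{y_b}\Theta^{ab}_{ij}$.

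\begin{theorem}[Mean-field limit of the Dirichlet energy]\label{thm:gamma}
As $N\to\infty$, the functionals $\DD_N$ $\Gamma$-converge in $L^2(\Omega;\PP_2(\R^d))$ to
\begin{equation}\label{eq:F}
\FF(\mu):=\inf\Big\{\int|v|^2\,d\mu+\|\Theta\|(\Omega\times\R^d)\ :\ v\text{ solves \eqref{eq:CE}},\ \ \dv_y\Theta=K(v)\Big\}.
\end{equation}
The infimum is attained when it is finite. If $\DD(\mu)<\infty$ and $v_\mu$ is the optimal velocity for $\DD(\mu)$, then $\FF(\mu)=\DD(\mu)$ if and only if $K(v_\mu)=0$.
\end{theorem}

For $m=2$, $\|\theta\|$ is twice the mass of the $2$-vector $\theta_{12}$. The new term is then twice the least area of a vertical $2$-current bounded by the curvature.

For smooth data, $K(v_\mu)_{ij}/\mu$ is the $\mu$-divergence-free part of the bracket of the two gradient fields $(v_\mu)_i$ and $(v_\mu)_j$. Its squared norm gives the sectional curvature of $\PP_2(\R^d)$ \cite{Ott01,Lot08}. Thus particles recover the energy of a map exactly when the Wasserstein space is flat along it.

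For $M:\Omega\to\PP_2(\PP_2(\R^d))$, put $M^{(k)}_x:=\int\mu^{\otimes k}\,dM_x(\mu)\in\PP_2(\R^{dk})$. Let $\DD_{N,n}(U):=\int_\Omega\frac1{Nn}\sum_{i,j}|Du_{ij}|^2dx$ on nested $(N,n)$-fields, and $\DD_{N,n}:=+\infty$ elsewhere.

\begin{theorem}[Mean-field limit for random measures]\label{thm:gamma2}
As $N,n\to\infty$, the functionals $\DD_{N,n}$ $\Gamma$-converge in $L^2(\Omega;\PP_2(\PP_2(\R^d)))$ to
\[
M\longmapsto\sup_{k}\frac1k\FF(M^{(k)})=\lim_{k\to\infty}\frac1k\FF(M^{(k)}).
\]
\end{theorem}

The gap between $\DD$ and $\FF$ is already present for Gaussian measures, and it can be infinite.

\begin{theorem}[The gap]\label{thm:gap}
Let $\Omega=(0,1)^2$ and $d\ge2$.
\begin{enumerate}
\item There is a smooth family of nondegenerate Gaussian measures with $\DD(\mu)<\FF(\mu)$.
\item There is a Lipschitz map $\mu:\overline\Omega\to\PP_2(\R^d)$ with $\FF(\mu)=+\infty$.
\item There is a compact set $\mathsf C\subset\PP_2(\R^d)$ with the following property. If $Q_N:\mathsf C\to\PP^N(\R^d)$ and $Q_N(\nu)\to\nu$ for every $\nu\in\mathsf C$, then $\operatorname{Lip}(Q_N)\to\infty$.
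\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Other results and literature.}
The work closest to Theorem \ref{thm:main} is that of De Rosa, Lei and Young \cite{DLY}, which builds on Burago and Ivanov \cite{BI04}. They realize a prescribed distribution of positively oriented tangent planes by Lipschitz multigraphs with flat boundary, and deduce that ellipticity for multigraphs is equivalent to polyconvexity. Their construction is homogeneous in space, and the use of periodic families of rational planes comes from these two papers. Here the distribution depends on $(x,y)$, only the minors of order at most $p$ are constrained or even integrable, and the $p$-moments must converge.

Polyhedral approximation of closed currents goes back to Federer and Fleming \cite{Fed69}. A version for closed measures on tangent frames is due to R\'ios-Zertuche \cite{RZ}. These approximations need not be graphs. For $N=1$ the limits of gradients are described by quasiconvexity \cite{KP94}, and linear constraints on $\eta$ are not enough; see \cite{KR22}, and \cite{GMS98} for Cartesian currents.

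The threshold $\lfloor p\rfloor$ recalls Bethuel's density theorem \cite{Bet91}, and \eqref{eq:F} recalls the relaxed energy of Bethuel, Brezis and Coron \cite{BBC90}. There the extra cost is caused by singularities. Here it is present for smooth maps. Passing from $k$-particle marginals to random measures through empirical measures is a standard idea, see \cite{HM14}. To our knowledge, the $\Gamma$-limit of Almgren's energy had not been identified before.

Theorems \ref{thm:main} and \ref{thm:nested} are approximation results. They do not assert an exact decomposition, which is impossible with single-valued maps by \cite{Lav19}. We do not treat prescribed boundary values.

\medskip\noindent\textbf{Plan of the paper.}
\textbf{Section \ref{sec:prel}} collects notation and three lemmas on particle fields. \textbf{Section \ref{sec:main}} proves Theorem \ref{thm:main}, and \textbf{Section \ref{sec:nested}} its nested version. The two $\Gamma$-limits are computed in \textbf{Section \ref{sec:gamma}}. \textbf{Section \ref{sec:gap}} contains the examples.

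\section{Preliminaries}\label{sec:prel}

\subsection{Measures and currents}
We fix $p\in[1,\infty)$ and put $r:=\lfloor p\rfloor$. We say that finite measures $\eta_\ell$ on $\overline\Omega\times\R^d\times\MM$ \emph{converge} to $\eta$ if $(1+|y|^p+|A|^p)\eta_\ell$ converges narrowly to $(1+|y|^p+|A|^p)\eta$. This convergence is metrizable. On probability measures it is convergence in $W_p$. The integrand in \eqref{eq:closed} is bounded by $C(1+|A|^r)$, so limits of $p$-closed measures are $p$-closed. Multiplying by cut-off functions in $y$ shows that \eqref{eq:closed} extends to forms that have compact support in $x$ and are bounded together with their first derivatives.

The \emph{vertical degree} of $dx^I\wedge dy^J$ is $|J|$, and similarly for multivectors. A current has vertical degree $k$ if it vanishes on forms of every other vertical degree. We write $\xi=\sum_k\xi_k$ for the decomposition of an $m$-vector. The coordinates of $\vec A_k$ are the $k\times k$ minors of $A$, up to sign, and $\vec 0=e_1\wedge\dots\wedge e_m$. For $k\le r$ we set
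\[
T_k(\eta)(\omega):=\int\langle\omega,\vec A_k\rangle\,d\eta,\qquad T(\eta):=\sum_{k=0}^rT_k(\eta).
\]
Then $\eta$ is $p$-closed if and only if $\partial T(\eta)$ has vertical degree $r$. A smooth field $S$ of $m$-vectors is identified with the current $\omega\mapsto\int\langle\omega,S\rangle\,dx\,dy$.

\subsection{Particle fields}
We use three facts on multiple-valued maps.
\begin{itemize}
\item[(i)] An $N$-particle field is approximately differentiable a.e., and two fields have the same differential a.e.\ on the set where they coincide \cite{DS11}.
\item[(ii)] If $u\in W^{1,p}(\Omega;\PP^N(\R^d))$, there are $C\lambda$-Lipschitz fields $u^\lambda$ with $|\{u\ne u^\lambda\}|=o(\lambda^{-p})$ as $\lambda\to\infty$ \cite[Proposition 4.4]{DS11}.
\item[(iii)] The graph of a Lipschitz $N$-valued map has no boundary in $\Omega\times\R^d$ \cite[Theorem 2.1]{DS15}. In other words, its kinetic measure satisfies \eqref{eq:closed} for all forms $\omega$.
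\end{itemize}

\begin{lemma}\label{lem:closed}
If $u\in W^{1,p}(\Omega;\PP^N(\R^d))$, then $\eta_u$ is $p$-closed.
\end{lemma}
\begin{proof}
By (i)--(iii), the integral in \eqref{eq:closed} is bounded in absolute value by
$C\int_{\{u\neq u^\lambda\}}(1+\lambda^r+|Du|^r)\,dx$. This tends to $0$ because $r\le p$.
\end{proof}

A \emph{positive chain} is a finite sum $P=\sum_ia_i[\operatorname{graph}u_i]$. Here $a_i>0$, each $u_i$ is an affine map on a convex polytope $\Delta_i\subset\R^m$, and graphs are oriented by the projection onto $\R^m$. We set
\[
\eta_P:=\sum_ia_i\int_{\Delta_i\cap\Omega}\delta_{(x,u_i(x),Du_i)}\,dx.
\]

\begin{lemma}\label{lem:chain}
Let $P$ be a positive chain with rational coefficients and no boundary in $\Omega\times\R^d$, with $\eta_P\ne0$. Then $\eta_P=c\,\eta_u$ for some $c>0$ and some continuous piecewise affine particle field $u$.
\end{lemma}
\begin{proof}
We may assume that the $a_i$ are integers. Put $w(x):=\sum_ia_i1_{\Delta_i}(x)\delta_{u_i(x)}$, and cut $\Omega$ along the hyperplanes that contain the facets of the $\Delta_i$. In each resulting cell, $w$ is a sum of Dirac masses at affine functions of $x$.

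By \eqref{eq:first}, for every $\varphi\in C_c^\infty(\R^d)$ the function $x\mapsto\int\varphi\,dw(x)$ has a bounded distributional gradient. It therefore has a continuous representative. Hence the expressions of $w$ in different cells agree where the closed cells meet in $\Omega$. In particular the mass of $w(x)$ is a constant integer $N$, and we take $u:=w/N$.
\end{proof}

\begin{lemma}\label{lem:rellich}
Let $u_\ell$ be particle fields with $\sup_\ell\int|A|\,d\eta_{u_\ell}<\infty$. Suppose that $dx\otimes u_\ell(x)\to dx\otimes\mu_x$ in $\PP_p(\overline\Omega\times\R^d)$. Then $u_\ell\to\mu$ in $L^p(\Omega;\PP_p(\R^d))$.
\end{lemma}
\begin{proof}
For $\varphi\in C_c^\infty(\R^d)$, the functions $x\mapsto\int\varphi\,du_\ell(x)$ are bounded in $W^{1,1}(\Omega)$ by \eqref{eq:first}. So they converge in $L^1$ to $\int\varphi\,d\mu_x$. Every subsequence thus has a further subsequence along which $u_\ell(x)\to\mu_x$ narrowly for a.e.\ $x$.

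The $p$-moments then satisfy $\liminf_\ell\int|y|^pdu_\ell(x)\ge\int|y|^pd\mu_x$ a.e., and their integrals over $\Omega$ converge. Hence they converge in $L^1(\Omega)$. Along a further subsequence, $W_p^p(u_\ell(x),\mu_x)$ tends to $0$ a.e.\ and is dominated by a sequence converging in $L^1$.
\end{proof}

\section{Superposition principle in several variables}\label{sec:main}

In Theorem \ref{thm:main}, (3)$\Rightarrow$(2) is obvious and (2)$\Rightarrow$(1) follows from Lemma \ref{lem:closed}. We prove (1)$\Rightarrow$(3) in two stages. We first reduce to finitely many slopes and make the current closed to all orders. We then replace the current by a positive polyhedral cycle. In both stages the error may have the wrong sign, and we absorb it by adding a small amount of affine sheets.

\subsection{Regularization}\label{sub:reg}
Assume, without loss of generality, that $0\in\Omega$. We use three operations on measures.
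\begin{itemize}
\item[(a)] Push forward by $(x,\Phi(y),D\Phi(y)A)$. Here $\Phi:\R^d\to\R^d$ is smooth, bounded and $1$-Lipschitz, has bounded second derivatives, and is the identity on a large ball centred at $0$.
\item[(b)] Push forward by $(\lambda x,y,\lambda^{-1}A)$ and multiply by $\lambda^m$, where $\lambda>1$. The new domain $\lambda\Omega$ contains $\overline\Omega$.
\item[(c)] Convolve in $(x,y)$ with a mollifier $\kappa$ of small radius $\varepsilon$, and restrict to $x\in V$. Here $V$ is open and $\overline\Omega\subset V\Subset\lambda\Omega$.
\end{itemize}
On each current $T_k$ they act, respectively, as the push-forward by $(x,\Phi(y))$, the push-forward by $(\lambda x,y)$, and the convolution with $\kappa$. These maps preserve the vertical degree and commute with $\partial$. So the three operations preserve $p$-closedness. They also preserve the property that the first marginal is the Lebesgue measure.

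Apply (a), (b), (c) in this order and restrict to $x\in\Omega$. The result converges to $\eta$ when we let first $\varepsilon\downarrow0$, then $\lambda\downarrow1$, and then the radius of the ball in (a) tend to infinity.

\subsection{Finitely many slopes}
We call a measure \emph{elementary} if it is the restriction to $x\in\Omega$ of
\begin{equation}\label{eq:elem}
\sum_{j=1}^q\rho_j(x,y)\,dx\,dy\otimes\delta_{A^j},
\end{equation}
where, for some open set $V\supset\overline\Omega$ and some $R>0$:
\begin{itemize}
\item the $A^j$ are distinct rational matrices;
\item the functions $\rho_j\in C^\infty(V\times\R^d)$ are nonnegative and vanish for $|y|\ge R$;
\item the current $\sum_j\rho_j\vec A^j$ has no boundary in $V\times\R^d$.
\end{itemize}

\begin{prop}\label{prop:elem}
Every $p$-closed measure as in Theorem \ref{thm:main} is a limit of elementary measures.
\end{prop}

\begin{proof}
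Let $\eta^0$ be the result of operations (a) and (b), and let $\eta^1$ be the result of applying (c) to $\eta^0$. It is enough to approximate the restriction of $\eta^1$.

\textbf{Step 1}: \emph{closing the current.} The current $Y:=\partial T(\eta^0)$ is a cycle of vertical degree $r\ge1$. It is supported in $\lambda\Omega\times\overline B$ for a ball $B$ centred at $0$.

Let $\mathsf H$ be the Poincar\'e homotopy operator of $(t,x,y)\mapsto(x,ty)$. It lowers the vertical degree of forms by one. It satisfies $d\mathsf H+\mathsf Hd=\mathrm{id}-\pi^*$, where $\pi(x,y)=(x,0)$. Define $S^0(\omega):=-Y(\mathsf H\omega)$. This current has vertical degree $r+1$ and support in $\lambda\Omega\times\overline B$. The cycle $Y$ vanishes on exact forms and on the forms $\pi^*\omega$, so $\partial S^0=-Y$.

Consequently $S:=(T(\eta^0)+S^0)*\kappa$ is a smooth and bounded field of $m$-vectors with no boundary in $V\times\R^d$. It satisfies
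\[
S_k=T_k(\eta^1)\qquad\text{for }k\le r.
\]
Choose $R_0$ such that both $S$ and $\eta^1$ are supported in $\{|y|\le R_0\}$.

\textbf{Step 2}: \emph{truncating the slopes.} Let $L\in\N$. Divide $\{|A|\le L\}$ into finitely many small Borel sets $E_j$, and choose a rational matrix $A^j$ close to each $E_j$. Put
\[
\rho_j(z):=\int_{\{A\in E_j\}}\kappa(z-z')\,d\eta^0(z',A),\qquad z=(x,y),
\]
and $D:=S-\sum_j\rho_j\vec A^j$. If the partition is fine enough, depending on $L$, then $\sum_j\rho_j\,dz\otimes\delta_{A^j}$ converges to $\eta^1$ as $L\to\infty$, and
\begin{align*}
\|D_k\|_\infty&\le C\int_{\{|A|>L\}}|A|^k\,d\eta^0+L^{-p-1}&&\text{if }k\le r,\\
\|D_k\|_\infty&\le\|S_k\|_\infty+C\int_{\{|A|\le L\}}|A|^k\,d\eta^0+1&&\text{if }k>r.
\end{align*}
Here $C$ depends on $\kappa$ but not on $L$. In the first case $k\le p$, so $L^{p-k}|A|^k\le|A|^p$ on the domain of integration. In the second case $k>p$, so on the domain of integration $L^{p-k}|A|^k\le|A|^p$ again, and the left-hand side tends to $0$ pointwise. By dominated convergence,
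\begin{equation}\label{eq:small}
L^{p-k}\|D_k\|_\infty\to0\qquad\text{as }L\to\infty,\text{ for every }k.
\end{equation}

\textbf{Step 3}: \emph{absorbing the error.} Let $\mathcal G$ be the set of matrices with entries in $\{-1,0,1\}$. The minors are linearly independent polynomials, affine in each entry. So they are linearly independent as functions on $\mathcal G$, and the vectors $\vec G$, $G\in\mathcal G$, span $\Lambda_m\R^{m+d}$. Every minor of positive order has zero mean over $\mathcal G$, whence
\[
\sum_{G\in\mathcal G}\overrightarrow{LG}=\#\mathcal G\ \vec0.
\]
Fix linear functionals $c_G$ such that $\xi=\sum_Gc_G(\xi)\vec G$ for every $m$-vector $\xi$, and set $\sigma_G:=c_G\big(\sum_kL^{-k}D_k\big)$. Since $(\overrightarrow{LG})_k=L^k\vec G_k$, we have
\[
D=\sum_G\sigma_G\,\overrightarrow{LG}.
\]
Moreover $\delta:=\max_G\|\sigma_G\|_\infty=o(L^{-p})$ by \eqref{eq:small}.

Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $\{|y|\le R_0\}$, and consider
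\[
\sum_j\rho_j\,dz\otimes\delta_{A^j}+\sum_G\big(\sigma_G+\delta\chi(y)\big)\,dz\otimes\delta_{LG}.
\]
All densities are nonnegative. The associated current is $S+\delta\,\#\mathcal G\,\chi(y)\vec0$, which has no boundary. After merging equal slopes, the measure is therefore elementary. The mass and the $p$-moment of the second sum are $O(\delta L^p)=o(1)$. So these measures converge to $\eta^1$.
\end{proof}

\subsection{Positive polyhedral cycles}

\begin{prop}\label{prop:poly}
Every nonzero elementary measure is a limit of measures $c\,\eta_u$, where $c>0$ and $u$ is a continuous piecewise affine particle field.
\end{prop}

\begin{proof}
We use the notation of \eqref{eq:elem}, and put $S:=\sum_j\rho_j\vec A^j$ and $\Gamma:=\Z^{m+d}$.

\textbf{Step 1}: \emph{periodic cycles.} Let $V_j$ be the graph of $A^j$. Since $A^j$ is rational, $V_j+\Gamma$ is a locally finite union of parallel planes. Choose a $\Gamma$-periodic triangulation $\KK$ of $\R^{m+d}$, with rational vertices, in which every $V_j+\Gamma$ and every face of the unit cubical grid is a subcomplex. To obtain one, cut $\R^{m+d}$ by a locally finite periodic family of rational hyperplanes and take the barycentric subdivision. The periodic real chains of $\KK$ form a cellular chain complex of the torus $\R^{m+d}/\Gamma$.

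Let $\Pi_j$ be the periodic cycle $V_j+\Gamma$, oriented by $\vec A^j$. We give it the constant multiplicity for which its integral of a constant form $\alpha$ over the torus is $\langle\alpha,\vec A^j\rangle$. For a constant $m$-vector $\xi=\sum_I\xi^Ie_I$, let
\[
Z(\xi):=\sum_I\xi^I\sum_{\gamma\in\Gamma}\big[\gamma+[0,1]^I\big].
\]
This is a periodic cycle, and its integral of $\alpha$ is $\langle\alpha,\xi\rangle$. Constant forms represent all the real cohomology of the torus. Hence there are periodic $(m+1)$-chains $C_j$ with
\begin{equation}\label{eq:hom}
\Pi_j=Z(\vec A^j)+\partial C_j.
\end{equation}

\textbf{Step 2}: \emph{a cycle of mesh $h$.} Fix an open set $V'$ with $\overline\Omega\subset V'\Subset V$, and let $h>0$ be a small rational number. For a face $F=\gamma+[0,1]^I$ with $|I|=m$, let $F^*$ be the unit $d$-cube with the same centre in the complementary directions. Let $Z_h$ be the cubical chain whose coefficient on $hF$ is $\int_{hF^*}S^I\,d\mathcal H^d$.

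The coefficient of $\partial Z_h$ on an $(m-1)$-face is a signed sum of such integrals over faces of the dual $(d+1)$-cube. By the divergence theorem, it is the integral over that cube of a component of $\partial S$, up to sign. So $\partial Z_h=0$ in $V'\times\R^d$.

Write $z_\tau$ for the barycentre of a simplex $\tau$, and $C(\tau)$ for the coefficient of a chain $C$ on $\tau$. Define
\[
P_h:=Z_h+\partial\Big(h^d\sum_j\sum_\tau\rho_j(hz_\tau)\,C_j(\tau)\,[h\tau]\Big).
\]
This is a chain of $h\KK$ with no boundary in $V'\times\R^d$. The $\rho_j$ are smooth, so \eqref{eq:hom} gives
\begin{equation}\label{eq:coef}
P_h(h\sigma)=h^d\sum_j\rho_j(hz_\sigma)\,\Pi_j(\sigma)+O(h^{d+1}),
\end{equation}
uniformly over the $m$-simplices $h\sigma$ that meet $V'\times\R^d$.

Among these simplices, only those in the finite set $\Sigma_h$ of simplices meeting $V'\times\{|y|\le R+1\}$ can have a nonzero coefficient. We discard all the others. For chains supported in $\Sigma_h$, having no boundary in $V'\times\R^d$ is a linear system with integer coefficients, so its rational solutions are dense among its real solutions. We may therefore assume that $P_h$ has rational coefficients and still satisfies \eqref{eq:coef}.

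\textbf{Step 3}: \emph{removing vertical faces.} Let $\Xi(x,y):=(x+Ey,y)$, with $E\in\R^{m\times d}$ small and independent of $h$. An $m$-plane spanned by the columns of $\binom XY$ is mapped by $\Xi$ to a graph if $\det(X+EY)\ne0$. Since $\binom XY$ has rank $m$, this determinant is a nonzero polynomial in $E$. The $m$-simplices of $\KK$ have only finitely many directions. So for generic $E$, every $\Xi(h\sigma)$ is a graph whose slope lies in a finite set independent of $h$.

For small $E$, the chain $\Xi_\sharp P_h$ has no boundary in $\Omega\times\R^d$, and $\det(I+EA^j)>0$ for every $j$. Orient all its simplices by the projection onto $\R^m$. The first term in \eqref{eq:coef} is then nonnegative. So all coefficients are at least $-C_0h^{d+1}$, for a constant $C_0$ independent of $h$.

\textbf{Step 4}: \emph{restoring positivity.} Consider the affine $m$-planes spanned by the simplices of $\Sigma_h$. They are obtained from finitely many rational planes by translations in $\Gamma$ and dilation by $h$, and they all meet a fixed bounded set. The $\Gamma$-translates of a rational $m$-plane are indexed by a lattice in the $d$-dimensional quotient space. So there are $O(h^{-d})$ such planes.

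The image of each plane under $\Xi$ is the graph of an affine map on $\R^m$. Add each of these graphs to $\Xi_\sharp P_h$, over a fixed cube containing $\overline\Omega$ and the projections of all the simplices, with a rational coefficient between $2C_0h^{d+1}$ and $3C_0h^{d+1}$. After subdividing the overlaps we obtain a positive chain $\widetilde P_h$. It has rational coefficients and no boundary in $\Omega\times\R^d$.

\textbf{Step 5}: \emph{passing to the limit.} The measures $\eta_{\widetilde P_h}$ are supported in a bounded set independent of $h$. The added planes contribute mass $O(h)$. So does the remainder in \eqref{eq:coef}, since $\Sigma_h$ has $O(h^{-m-d})$ simplices, each of volume $O(h^m)$. The first term in \eqref{eq:coef} gives a Riemann sum. Hence, as $h\downarrow0$, the measures $\eta_{\widetilde P_h}$ converge to the restriction to $x\in\Omega$ of
\[
\sum_j\det(I+EA^j)\,(\rho_j\circ\Xi^{-1})\,dx\,dy\otimes\delta_{A^j(I+EA^j)^{-1}}.
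\]
As $E\to0$, this converges to the given elementary measure. We conclude by Lemma \ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be $p$-closed. By Propositions \ref{prop:elem} and \ref{prop:poly}, we have $c_\ell\eta_{u_\ell}\to\eta$ for some continuous piecewise affine fields $u_\ell$. Comparing total masses gives $c_\ell\to1$.

It remains to reach every number of particles. If $u$ has $N_0$ particles and $N=qN_0+s$ with $0\le s<N_0$, then
\begin{equation}\label{eq:rep}
\frac{qN_0}N\,u+\frac sN\,\delta_0
\end{equation}
is an $N$-particle field. Its kinetic measure tends to $\eta_u$ as $N\to\infty$. A diagonal argument gives (3).
\end{proof}

\section{Nested superposition principle}\label{sec:nested}

Let $\JJ_k(z_1,\dots,z_k):=\frac1k\sum_j\delta_{z_j}$, which is a Lipschitz map into the Wasserstein space. We need three observations.

First, let $U$ be a nested $(N,n)$-field. Then $U^{(k)}(x):=\int\mu^{\otimes k}\,dU(x)(\mu)$ is a continuous piecewise affine field of $Nn^k$ particles in $\R^{dk}$, with sheets $(u_{ij_1},\dots,u_{ij_k})$. Therefore
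\begin{equation}\label{eq:marg}
\eta_{U^{(k)}}=(H_U)^{(k)},\qquad\DD_{Nn^k}(U^{(k)})=k\,\DD_{N,n}(U).
\end{equation}

Second, let $w$ be a continuous piecewise affine field of $N$ particles in $\R^{dk}$. Then $U(x):=(\JJ_k)_\sharp w(x)$ is a nested $(N,k)$-field, and
\begin{equation}\label{eq:emp}
H_U=(\mathrm{id},\JJ_k)_\sharp\eta_w,\qquad\DD_{N,k}(U)=\tfrac1k\DD_N(w).
\end{equation}

Third, apply \eqref{eq:rep} inside each cloud, then replicate the clouds and complete their number with clouds equal to $\delta_0$. This approximates a given nested field, and its kinetic law, by nested $(N,n)$-fields as $N,n\to\infty$. It does not increase the energy. We call this operation \emph{replication}.

\begin{proof}[Proof of Theorem \ref{thm:nested}]
The map $H\mapsto H^{(k)}$ is Lipschitz for the Wasserstein distances. So the condition is necessary, by \eqref{eq:marg} and Lemma \ref{lem:closed}.

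Conversely, suppose that every $H^{(k)}$ is $p$-closed. Apply Theorem \ref{thm:main} in $\R^{dk}$ and use \eqref{eq:emp}. We find that
\[
H_k:=(\mathrm{id},\JJ_k)_\sharp H^{(k)}
\]
is a limit of kinetic laws of nested fields. If $z_1,z_2,\dots$ are independent with law $\theta$, then $\mathbb E\,W_p^p(\JJ_k(z_1,\dots,z_k),\theta)$ tends to $0$ by the law of large numbers. It is also bounded by $2^p\int|z|^p\,d\theta$. By dominated convergence, $H_k\to H$. Replication and a diagonal argument conclude the proof.
\end{proof}

We now relate the hierarchy to the equation of \cite{PS25}. For $F(\mu)=\Psi(\int\varphi_1d\mu,\dots,\int\varphi_kd\mu)$, with $\varphi_l\in C_c^1(\R^d)$ and $\Psi\in C^1_b(\R^k)$, put $\nabla_WF:=\sum_l\partial_l\Psi\,\nabla\varphi_l$.

\begin{cor}\label{cor:CERM}
Assume that $m=1$ or $p<2$. Let $M\in L^p(\Omega;\PP_p(\PP_p(\R^d)))$, and let $b(x,y,\mu)\in\MM$ be a Borel non-local field with $\iiint|b|^p\,d\mu\,dM_x\,dx<\infty$. Suppose that, for all such $F$ and all $i$,
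\[
\partial_{x_i}\int F\,dM_x=\iint\nabla_WF(y,\mu)\cdot b_i(x,y,\mu)\,d\mu(y)\,dM_x(\mu)
\]
in the sense of distributions. Let $H$ be the law of $\big(x,(\mathrm{id},b(x,\cdot,\mu))_\sharp\mu\big)$ under $dx\otimes M_x$. Then $H$ is a limit of kinetic laws of nested fields.
\end{cor}
\begin{proof}
Only \eqref{eq:first} has to be checked for $H^{(k)}$. For $\phi=\psi(x)\varphi_1(y_1)\cdots\varphi_k(y_k)$, it is the assumed equation with $F(\mu)=\prod_l\int\varphi_l\,d\mu$. Linear combinations of such functions $\phi$ approximate every test function in $C^1$.
\end{proof}

\section{Mean-field limit of the Dirichlet energy}\label{sec:gamma}

In this section $p=2$, except in Corollary \ref{cor:p}. The convex hull of $\{\Lambda(B):|B|\le1\}$ is compact. It contains the origin in its interior, because $\pm(e_i\wedge e_j)\otimes(e_a\wedge e_b)$ are values of $\Lambda$. So the gauge $\|\cdot\|$ is convex, positively $1$-homogeneous and comparable to a norm, and
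\[
\|\Lambda(B)\|\le|B|^2.
\]
In particular, $\Theta\mapsto\|\Theta\|(\Omega\times\R^d)$ is subadditive and weakly$^*$ lower semicontinuous. We call $(v,\Theta)$ \emph{admissible} if it satisfies the constraints in \eqref{eq:F}.

\subsection{The lower bound}

\begin{prop}\label{prop:liminf}
Let $u_\ell\to\mu$ in $L^2(\Omega;\PP_2(\R^d))$, where $u_\ell$ has $N_\ell$ particles and $\DD_{N_\ell}(u_\ell)\to e<\infty$. Then there is an admissible pair with
\[
\int|v|^2d\mu+\|\Theta\|(\Omega\times\R^d)\le e.
\]
\end{prop}

\begin{proof}
Let $\eta_\ell:=\eta_{u_\ell}$. For a function $f$ of $A$, write $[f\eta]$ for the $(x,y)$-marginal of $f\eta$. Along a subsequence, $\eta_\ell\to\eta$ narrowly and $[\Lambda\eta_\ell]\rightharpoonup^*\mathsf M$ on $\Omega\times\R^d$. The $(x,y)$-marginal of $\eta$ is $\mu$. Define $v$ by $v\mu=[A\eta]$.

Functions of linear growth in $A$ are uniformly integrable, so we can pass to the limit in \eqref{eq:first} and \eqref{eq:second}. The first equation gives \eqref{eq:CE}. The second gives
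\[
\partial_{x_i}(v_j\mu)-\partial_{x_j}(v_i\mu)=\dv_y\mathsf M_{ij}.
\]
By \eqref{eq:K}, the pair formed by $v$ and $\Theta:=\mathsf M-\Lambda(v)\mu$ is admissible.

For $\chi\in C_c(\MM;[0,1])$, lower semicontinuity gives
\[
\big\|\mathsf M-[\chi\Lambda\eta]\big\|(\Omega\times\R^d)\le\liminf_\ell\int(1-\chi)|A|^2d\eta_\ell=e-\int\chi|A|^2d\eta.
\]
Letting $\chi\uparrow1$, we obtain $\|\mathsf M-[\Lambda\eta]\|(\Omega\times\R^d)\le e-\int|A|^2d\eta$.

Next, $\Lambda$ is quadratic and $A-v$ has zero conditional mean. So
\[
[\Lambda\eta]-\Lambda(v)\mu=[\Lambda(A-v)\eta].
\]
The variation of this measure is at most $\int|A-v|^2d\eta=\int|A|^2d\eta-\int|v|^2d\mu$. Adding the two estimates proves the claim.
\end{proof}

\subsection{The upper bound}
The measure $\Theta$ will be produced by a vanishing fraction of very steep particles.

\begin{prop}\label{prop:limsup}
Let $\mu\in L^2(\Omega;\PP_2(\R^d))$ and let $(v,\Theta)$ be admissible. There are continuous piecewise affine $N$-particle fields $u_N\to\mu$ in $L^2(\Omega;\PP_2(\R^d))$ with
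\[
\limsup_N\DD_N(u_N)\le e:=\int|v|^2d\mu+\|\Theta\|(\Omega\times\R^d).
\]
\end{prop}

\begin{proof}
\textbf{Step 1}: \emph{lifting $\Theta$.} Write $\Theta=\theta\|\Theta\|$ with $\|\theta\|=1$. By Carath\'eodory's theorem and a measurable selection, there are probability measures $\zeta_{x,y}$ on $\{|B|\le1\}$ with $\int\Lambda\,d\zeta_{x,y}=\theta(x,y)$. Since $\Lambda$ is even, we may take them invariant under $B\mapsto-B$. Put
\[
\zeta:=\|\Theta\|\otimes\zeta_{x,y},\qquad\eta:=(x,y,v)_\sharp\mu.
\]
Then $\int|A|^2d\eta+\int|B|^2d\zeta\le e$. By \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:K}, admissibility means exactly that
\begin{equation}\label{eq:pair}
\partial\big(T(\eta)+T_2(\zeta)\big)\text{ has vertical degree }2.
\end{equation}

\textbf{Step 2}: \emph{regularization.} Apply operations (a)--(c) of \S\ref{sub:reg} to both $\eta$ and $\zeta$, and call the results $\eta^1$ and $\zeta^1$. Property \eqref{eq:pair} is preserved, and
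\[
\int|A|^2d\eta^1+\int|B|^2d\zeta^1\le\lambda^{m-2}e.
\]
The measure $\zeta^1$ is still even in $B$. Its $(x,y)$-marginal now has a bounded density $g$, which vanishes for large $|y|$. Choose $G\in C_c^\infty(\R^d)$ with $G(y)\ge g(x,y)$ everywhere. For $t>0$ put
\[
\eta^t:=\eta^1+t^{-2}(x,y,tB)_\sharp\zeta^1+t^{-2}(G-g)\,dx\,dy\otimes\delta_0.
\]
This is a positive measure, and
\[
T_0(\eta^t)=T_0(\eta^1)+t^{-2}G(y)\vec0,\qquad T_1(\eta^t)=T_1(\eta^1),\qquad T_2(\eta^t)=T_2(\eta^1)+T_2(\zeta^1).
\]
Hence $\eta^t$ is $2$-closed. Its first marginal is $\big(1+t^{-2}\int G\big)dx$, and $\int|A|^2d\eta^t\le\lambda^{m-2}e$. As $t\to\infty$, its $(x,y)$-marginal converges to that of $\eta^1$, together with the second moments.

\textbf{Step 3}: \emph{particles.} Restrict $\eta^t$ to $x\in\Omega$, normalize it, and apply Theorem \ref{thm:main}. Then let $t\to\infty$ and remove the regularization. A diagonal argument gives fields $u_N$ with $\limsup_N\DD_N(u_N)\le e$ and $dx\otimes u_N(x)\to\mu$ in $\PP_2(\overline\Omega\times\R^d)$. Lemma \ref{lem:rellich} gives the convergence in $L^2(\Omega;\PP_2(\R^d))$.
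\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
The two propositions give the $\Gamma$-convergence. If $\FF(\mu)<\infty$, then Proposition \ref{prop:liminf}, applied to a recovery sequence, produces a minimizing pair.

Clearly $\FF\ge\DD$, and $\FF(\mu)=\DD(\mu)$ if $K(v_\mu)=0$. Conversely, suppose that $\FF(\mu)=\DD(\mu)<\infty$. A minimizing pair then has $\Theta=0$ and $\int|v|^2d\mu=\DD(\mu)$. By strict convexity $v=v_\mu$, so $K(v_\mu)=0$.
\end{proof}

\subsection{Random measures and other exponents}

\begin{proof}[Proof of Theorem \ref{thm:gamma2}]
Let $\FF'$ and $\FF''$ be the lower and upper $\Gamma$-limits of $\DD_{N,n}$. Both are lower semicontinuous.

If $U_\ell\to M$, then $U_\ell^{(k)}\to M^{(k)}$ in $L^2(\Omega;\PP_2(\R^{dk}))$. So \eqref{eq:marg} and Proposition \ref{prop:liminf} give
\[
\FF'(M)\ge\sup_k\tfrac1k\FF(M^{(k)}).
\]

Now put $M_k(x):=(\JJ_k)_\sharp M^{(k)}_x$. Proposition \ref{prop:limsup} in $\R^{dk}$, together with \eqref{eq:emp} and replication, gives $\FF''(M_k)\le\frac1k\FF(M^{(k)})$. As in the proof of Theorem \ref{thm:nested}, $M_k\to M$ in $L^2(\Omega;\PP_2(\PP_2(\R^d)))$. Therefore
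\[
\FF''(M)\le\liminf_k\tfrac1k\FF(M^{(k)}).
\]
The two inequalities prove the theorem.
\end{proof}

The quadratic exponent is the first one at which the curvature has a cost.

\begin{cor}\label{cor:p}
Let $p>1$ be a non-integer. The energies $u\mapsto\int|A|^pd\eta_u$ of $N$-particle fields $\Gamma$-converge in $L^p(\Omega;\PP_p(\R^d))$ to
\[
\mu\longmapsto\inf\Big\{\int|A|^pd\eta\ :\ \eta\text{ is $p$-closed and has $(x,y)$-marginal }\mu\Big\}.
\]
For $1<p<2$ this equals $\inf\{\int|v|^pd\mu: v\text{ solves \eqref{eq:CE}}\}$.
\end{cor}
\begin{proof}
Since $\lfloor p\rfloor<p$, the integrands in \eqref{eq:closed} are uniformly integrable along sequences of bounded energy. So narrow limits of their kinetic measures are $p$-closed, which gives the lower bound. The upper bound follows from Theorem \ref{thm:main} and Lemma \ref{lem:rellich}. The last claim is Jensen's inequality.
\end{proof}

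\section{The gap}\label{sec:gap}

We prove the three claims of Theorem \ref{thm:gap} in turn.

\subsection{Gaussian measures}
Take small symmetric matrices $P_1,P_2$ that do not commute. Let $\mu_x$ be the centred Gaussian measure with covariance $\Sigma(x):=I+2x_1P_1+2x_2P_2$. Let $S_i(x)$ be the symmetric solution of
\[
\partial_{x_i}\Sigma=S_i\Sigma+\Sigma S_i.
\]
The fields $v_i:=S_i(x)y$ solve \eqref{eq:CE}. They are gradients in $y$, so they are orthogonal to every $\mu$-divergence-free field, and $v=v_\mu$. Their curvature is
\[
K(v)_{12}=\big(\partial_{x_1}S_2-\partial_{x_2}S_1+S_2S_1-S_1S_2\big)y\ \mu.
\]
The antisymmetric part of the matrix in brackets is $S_2S_1-S_1S_2$. At $x=0$ it equals $P_2P_1-P_1P_2\ne0$. So $K(v_\mu)\neq0$, and Theorem \ref{thm:gamma} gives claim (1).

\subsection{Rotating polygons}
Identify a coordinate plane of $\R^d$ with $\mathbb C$, and let $\bar\nu$ be the uniform measure on its unit circle. Fix a Lipschitz function $s:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]\cup[1,\infty)$ and $0$ on $[\frac12,\frac34]$. For $k\in\N$ and $x=\varrho e^{i\vartheta}\in\R^2$, let $\nu^k_x$ be the law of
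\[
\exp\Big(\frac ik\big(\vartheta+2\pi J+2\pi s(\varrho)\,\upsilon\big)\Big),
\]
where $J$ and $\upsilon$ are independent and uniform on $\{0,\dots,k-1\}$ and $[0,1]$. This law does not change when $2\pi$ is added to $\vartheta$. It equals $\bar\nu$ where $s=1$, and it is the uniform measure on a regular $k$-gon where $s=0$. On $\{\varrho\ge\frac14\}$ the random variable is locally $C/k$-Lipschitz in $x$. Hence $\nu^k$ is $C/k$-Lipschitz on $\R^2$.

For small $c>0$, the square $\Omega$ contains disjoint discs $D_k$ of radii $c/k$: place those with $2^l\le k<2^{l+1}$ in one row for each $l$. Let $\mu$ be a rescaled copy of $\nu^k$ on $D_k$, and let $\mu=\bar\nu$ elsewhere. Then $\mu$ is Lipschitz on $\overline\Omega$.

Suppose that $(v,\Theta)$ is admissible for $\mu$. Use rescaled polar coordinates in $D_k$. On the annulus $\{\frac12<\varrho<\frac34\}$, the measure $\mu_x$ has $k$ distinct atoms that move smoothly. So \eqref{eq:CE} determines the velocity there:
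\[
v_j(x,y)=\frac1k\,\partial_{x_j}\vartheta(x)\ iy.
\]
Let $\psi$ be a smooth radial function equal to $1$ for $\varrho\le\frac12$ and to $0$ for $\varrho\ge\frac34$. Let $\alpha\in C_c^\infty(\R^d;\R^d)$ satisfy $\alpha(y)=iy$ on the unit circle. Test $K(v)_{12}=\dv_y\Theta_{12}$ against $\psi(x)\alpha(y)$. This gives
\[
\Big|\int(\partial_{x_1}\psi\,v_2-\partial_{x_2}\psi\,v_1)\cdot\alpha\,d\mu\Big|
\le C\Big(\int_{D_k\times\R^d}|v|^2d\mu+\|\Theta\|(D_k\times\R^d)\Big),
\]
where $C$ depends only on $\alpha$. The left-hand side equals
\[
\frac1k\Big|\int\big(\partial_{x_1}\psi\,\partial_{x_2}\vartheta-\partial_{x_2}\psi\,\partial_{x_1}\vartheta\big)\,dx\Big|=\frac{2\pi}k.
\]
Summing over $k$ contradicts the finiteness of $\int|v|^2d\mu+\|\Theta\|(\Omega\times\R^d)$. Hence $\FF(\mu)=+\infty$, which is claim (2).

\subsection{No Lipschitz discretization}
Let $\mathsf C:=\mu(\overline\Omega)$, with $\mu$ as in the previous subsection. This set is compact. Suppose that $Q_N\to\mathrm{id}$ pointwise on $\mathsf C$, and that the Lipschitz constants of $Q_N$ are bounded along a subsequence. Along that subsequence, the fields $u_N:=Q_N\circ\mu$ converge uniformly to $\mu$ and satisfy
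\[
\DD_N(u_N)\le2\operatorname{Lip}(Q_N)^2\operatorname{Lip}(\mu)^2.
\]
Proposition \ref{prop:liminf} then gives $\FF(\mu)<\infty$, a contradiction. This proves claim (3). \qed

\end{document}
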